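\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\PP{{\mathbf P}}
\def\CC{{\mathbf C}}
\def\OO{{\mathcal O}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition/notation}[theorem]{Definition/Notation}

\begin{document}

\title[An exponential Castelnuovo--de Franchis inequality]
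{An exponential Castelnuovo--de Franchis inequality for smooth
subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

This paper studies how small the holomorphic Euler characteristic of a
smooth subvariety of a complex abelian variety can be, when the
dimensions of both are allowed to grow. The Castelnuovo--de Franchis
inequality, extended to all dimensions by Pareschi and Popa \cite{pp},
says that an $n$-fold $X$ of maximal Albanese dimension and
irregularity $q$, with no higher irrational pencil, satisfies
$\chi(\omega_X)\ge q-n$. They asked how far this is from optimal
(\cite{pp} \S5; see also \cite{lp}). We show that for smooth
subvarieties the true bound is exponential in the dimension, of the
shape $(q/n)^n$, once $q$ is of order at least $n\log n$.

Let $X$ be a smooth projective variety of dimension $n\ge1$, and let
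$a:X\to A$ be an \emph{immersion} into an abelian variety of dimension
$q$, i.e. a morphism whose differential is everywhere injective. We
call $a$ \emph{balanced} if the image of $X$ in every quotient $A'$ of
$A$ has dimension at least $\frac nq\dim A'$. This is automatic when
$A$ is simple, or when $a$ is the Albanese map and $X$ has no higher
irrational pencil. It also holds for products of curves of equal genus
(cf. \S2). Our main result is the following; logarithms are natural.

\begin{theoremalpha}\label{main}
Let $a:X\to A$ be a balanced immersion, with $\dim X=n$ and
$\dim A=q>n$. Then
$$\chi(\omega_X)\ \ge\ \Bigl(\frac qn\Bigr)^n\,(5q)^{-n^2/q}.$$
In particular
$$\chi(\omega_X)^{1/n}\ \ge\ \frac qn-\log (5q).$$
\end{theoremalpha}

A product of $n$ curves of genus $q/n$ has
$\chi(\omega_X)^{1/n}=\frac qn-1$, so the second inequality is optimal
up to the logarithmic term. For smooth subvarieties of simple abelian
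varieties, it determines the least value of $\chi(\omega_X)^{1/n}$ up
to an absolute factor whenever $q\ge 2n\log(5q)$ (Corollary
\ref{simple}). The earlier lower bounds for $\chi(\omega_X)$ known to
us under these hypotheses are linear in $q$. For instance, for $n=100$
and $q=1000$ the inequality of \cite{pp} gives $\chi(\omega_X)\ge900$,
while Theorem \ref{main} gives $\chi(\omega_X)>4^{100}$.

The proof has two steps. The first is analytic. A suitable basis of
one-forms gives a holomorphic two-form on the product of $X$ with its
complex conjugate. Applying Yau's theorem on this product, we obtain
$$p_g(X)\ge (q/n)^n\qquad\hbox{and}\qquad
h^{n-1,0}(X)\le \frac{n^2}{q}\,p_g(X)$$
(Proposition \ref{growth}). However, $\chi(\omega_X)$ is the
alternating sum of the numbers $h^{p,0}(X)$, and for $q\le n^2$ these
inequalities allow its first two terms to cancel. The second step
limits the cancellation by an argument in the spirit of Castelnuovo
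theory. The number $\chi(\omega_X)$ counts the conditions imposed on
the canonical system by the zeros of a general one-form. We compare it
with the number of conditions imposed by the zeros of a general linear
system of one-forms. The comparison is governed by the curve swept out
by the zeros of a pencil (Proposition \ref{splitting}), and it leads to
the following result, which needs no hypothesis on fibrations.

\begin{theoremalpha}\label{comparison}
Let $X$ be a smooth projective $n$-fold of general type with globally
generated cotangent bundle. Put
$$m=\frac{h^{n-1,0}(X)}{p_g(X)},\qquad
\kappa=\frac{c_1(X)\,c_{n-1}(X)}{c_n(X)}.$$
Then $0\le\kappa\le n(3n-1)/2$, and for all $0<t<1$
$$\chi(\omega_X)\ \ge\ t^m(1-t)^{\kappa}\,p_g(X).$$
\end{theoremalpha}

Two cases remain open. Theorem \ref{main} gives nothing when $q/n$
stays bounded as $n$ grows, and our proof does not apply to singular
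subvarieties. The next section contains examples, a discussion of
earlier work, and the statement that we expect in general.

\section{The Castelnuovo--de Franchis problem and balanced immersions}

We work over $\CC$, and varieties are irreducible. A quotient of $A$
means $A/B$, where $B$ is an abelian subvariety. Following Catanese
\cite{catanese}, a \emph{higher irrational pencil} on $X$ is a
surjective morphism with connected fibers onto a normal variety $Y$,
with $0<\dim Y<\dim X$, such that the Albanese map of a smooth model of
$Y$ is generically finite and not surjective.

\begin{notation}\label{notation}
We write $H^{p,0}=H^0(X,\Omega^p_X)$, $h^{p,0}=\dim H^{p,0}$,
$p_g=h^{n,0}$ and
$$\chi=\chi(\omega_X)=\sum_{j=0}^n(-1)^jh^{n-j,0}.$$
All immersions considered will have image contained in no translate of
a proper abelian subvariety; this is automatic for balanced ones. Thus
$V=H^0(A,\Omega^1_A)$ is a $q$-dimensional subspace of $H^{1,0}$ which
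generates $\Omega^1_X$. For a subspace $U\subset V$, we denote by
$\rk U$ the generic rank of $U\otimes\OO_X\to\Omega^1_X$. If $U$ is the
space of one-forms of a quotient $A'$, then $\rk U$ is the dimension of
the image of $X$ in $A'$.
\end{notation}

\noindent\textbf{(1).[Varieties without pencils]}
Assume that the Albanese map of $X$ is an immersion which is not
balanced. Then the image of $X$ in some quotient $A'$ has dimension $r$
with $\dim A'>\frac qn r$. Necessarily $0<r<n$. The Stein factorization
of $X\to A'$ is therefore a higher irrational pencil $X\to Y$, and a
smooth model of $Y$ has irregularity greater than $\frac qn\dim Y$.

\noindent\textbf{(2).[Products of curves]}
Let $X$ be a product of $n$ curves of genus $g\ge2$, embedded in its
Albanese variety, so that $q=ng$ and $\chi=(g-1)^n$. For general points
$x_1,\dots,x_g\in X$, the evaluation map
$V\to\bigoplus_i T^*_{x_i}X$ is an isomorphism. Hence
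$\dim U\le g\rk U$ for all $U\subset V$, and the embedding is balanced.

\noindent\textbf{(3).[Symmetric products]}
Let $C$ be a very general curve of genus $q\ge 2n$. Its Jacobian is
simple and its gonality exceeds $n$, so the symmetric product $C^{(n)}$
is a smooth subvariety of a simple abelian variety. Here
$h^{p,0}=\binom qp$ for $p\le n$, and
$$\chi=\binom{q-1}{n}\le\Bigl(\frac{eq}{n}\Bigr)^n.$$

\noindent\textbf{(4).[Earlier inequalities]}
Catanese \cite{catanese} obtained bounds for the numbers $h^{p,0}$,
linear in $q$, from the generalized Castelnuovo--de Franchis lemma (see
also Ran \cite{ran}). Hacon and Pardini \cite{hp} proved that a variety
of maximal Albanese dimension with $\chi=1$ has $q\le2n$, with equality
only if it is birational to a product of curves of genus $2$. The
inequality $\chi\ge q-n$ of \cite{pp} comes from the Evans--Griffith
syzygy theorem. Lazarsfeld and Popa \cite{lp} introduced the BGG sheaf,
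a sheaf of rank $\chi$ on $\PP^{q-1}$, and derived inequalities among
Hodge numbers from its Chern classes. Their method was developed by
Lombardi \cite{lombardi} and Gonz\'alez-Alonso \cite{ga}, in particular
for smooth subvarieties of abelian varieties. We use the same sheaf in
\S5, where the new point is an upper bound for its splitting type on a
general line.

\noindent\textbf{Conjectural extension.}
The definition of a balanced map makes sense for any generically finite
morphism. Item (2) and the theorem of Hacon and Pardini suggest the
following, which we do not prove.

\begin{conjecture}\label{conjecture}
\emph{If $a:X\to A$ is generically finite and balanced, then
$\chi(\omega_X)\ge(\frac qn-1)^n$.}
\end{conjecture}

\section{General position for one-forms}

In this section and the next, $a:X\to A$ is a balanced immersion.

\subsection{Ranks of spaces of one-forms}
The definition concerns only those subspaces of $V$ which come from
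quotients of $A$. We first extend it to all subspaces, by a variant of
the generalized Castelnuovo--de Franchis argument of \cite{ran} and
\cite{catanese}.

\begin{lemma}\label{ranks}
Every subspace $U\subset V$ satisfies $\dim U\le\frac qn\rk U$.
\end{lemma}
\begin{proof}
Let $U$ be a counterexample of minimal dimension, and let $r=\rk U$.
Every hyperplane of $U$ has rank $r$. Indeed, since $q/n\ge1$, a
hyperplane of rank $r-1$ would be a smaller counterexample.

Let $X^0$ be the open set where $U\to T^*_xX$ has rank $r$, and let
$N_x\subset U$ be the kernel at $x\in X^0$. If $\Sigma\subset X^0$ is
Zariski dense, then the $N_x$ with $x\in\Sigma$ span $U$, because a
hyperplane containing all of them would have rank $r-1$.

Near a point of $X^0$, choose coordinates $z_1,\dots,z_n$ such that
$dz_1,\dots,dz_r$ belong to $U$. Each form in $U$ is closed and is
pointwise a combination of these, so it is the differential of a
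function of $z_1,\dots,z_r$. Thus the morphism $x\mapsto N_x$, from
$X^0$ to a Grassmannian, has image of dimension at most $r$. Let $F_x$
be an irreducible component through $x$ of its fiber, so that
$\dim F_x\ge n-r$. The forms in $N_x$ vanish along $F_x$. They
therefore restrict to zero on the abelian subvariety $B_x$ generated by
$a(F_x)-a(F_x)$.

Since $A$ has countably many abelian subvarieties, $B_x$ equals a fixed
$B$ for all $x$ in some Zariski dense set. By the previous paragraphs,
all forms in $U$ come from $A/B$, and the image of $X$ in $A/B$ has
dimension at most $r$. But then $\dim A/B\ge\dim U>\frac qn r$, so $a$
is not balanced.
\end{proof}

\subsection{Choice of a basis}
On a compact K\"ahler manifold $(M,\eta)$ of dimension $N$ we use the
volume form $\eta^N/N!$, and the pointwise norm for which the $dz_I$
are orthonormal when $\eta=i\sum dz_k\wedge d\bar z_k$. For holomorphic
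$p$-forms the $L^2$ product is then
\begin{equation}\label{product}
\langle\sigma,\tau\rangle=\int_M i^{p^2}\sigma\wedge\bar\tau\wedge
\frac{\eta^{N-p}}{(N-p)!}.
\end{equation}
Holomorphic forms are closed, so this depends only on the cohomology
class of $\eta$. For $p=N$ it does not depend on $\eta$ at all.

\begin{definition/notation}\label{basis}
Let $u=(u_1,\dots,u_q)$ be a basis of $V$. For
$I\subset\{1,\dots,q\}$, let $u_I$ be the wedge product of the $u_k$
with $k\in I$, in increasing order. The form
$$\theta_u=i\sum_k u_k\wedge\bar u_k$$
is K\"ahler on $X$, and is unaffected by a unitary change of basis. We
denote by $v(u)$ the volume of $(X,\theta_u)$, and by $G(u)$ the Gram
matrix of $u_1,\dots,u_q$ with respect to $\theta_u$. Since
\begin{equation}\label{powers}
\frac{\theta_u^j}{j!}=\sum_{|I|=j}i^{j^2}u_I\wedge\bar u_I,
\end{equation}
we have
\begin{equation}\label{volume}
v(u)=\sum_{|I|=n}\|u_I\|^2,\qquad
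G(u)_{kk}=\sum_{|I|=n,\ k\in I}\|u_I\|^2.
\end{equation}
In particular $\Tr G(u)=n\,v(u)$.
\end{definition/notation}

The next Lemma says that $G(u)/v(u)$ can be made as close to a scalar
matrix as we wish. Its proof is the norm minimization familiar from
Kempf--Ness \cite{kn} and from Gurvits' operator scaling
\cite{gurvits}.

\begin{lemma}\label{scaling}
For every $\epsilon>0$ there is a basis $u$ of $V$ such that
$$\frac{\Tr G(u)^2}{v(u)^2}\le\frac{n^2}{q}+4q\epsilon.$$
\end{lemma}
\begin{proof}
Fix a basis $u^0$. Let $v_0$ be the infimum of $v$ over the bases
obtained from $u^0$ by a matrix whose determinant has modulus $1$. We
claim that $v_0>0$.

Call $I=\{k_1<\dots<k_n\}$ \emph{admissible} if
$k_s-1\le\frac qn(s-1)$ for all $s$. For any basis $w$ there is an
admissible $I$ with $w_I\ne0$. Indeed, let $k_s$ be the least $k$ such
that $w_1,\dots,w_k$ span a space of rank $s$, and apply Lemma
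\ref{ranks} to the span of $w_1,\dots,w_{k_s-1}$. By compactness of the
unitary group, there is $c>0$ such that
$$\sum_{I\ {\rm admissible}}\|w_I\|^2\ge c$$
for all unitary transforms $w$ of $u^0$.

By the singular value decomposition, any basis $u$ under consideration
is a unitary transform of $(d_1w_1,\dots,d_qw_q)$, with $w$ as above,
$d_1\ge\dots\ge d_q>0$ and $\prod d_k=1$. The function
$\lambda(x)=\log d_{\lfloor x\rfloor+1}$ is non-increasing on $[0,q)$
and has integral zero. So for admissible $I$
$$\sum_{s=1}^n\log d_{k_s}\ \ge\
\sum_{s=1}^n\lambda\Bigl(\frac qn(s-1)\Bigr)\ \ge\
\frac nq\int_0^q\lambda(x)\,dx=0.$$
By (\ref{volume}) we get $v(u)\ge c$, which proves the claim.

Now choose such a $u$ with $(1-\epsilon)v(u)\le v_0$. After a unitary
change of basis, $G(u)$ is diagonal. The numbers
$\pi_k=G(u)_{kk}/v(u)$ lie in $[0,1]$ and have sum $n$. Given $k\ne l$
and $|x|\le1$, multiply $u_k$ by $e^{x/2}$ and $u_l$ by $e^{-x/2}$.
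From (\ref{volume}) and $e^{y}\le1+y+y^2$ for $|y|\le1$, we obtain
$$v_0\le v(u)\bigl(1+x(\pi_k-\pi_l)+x^2\bigr).$$
Taking $x=(\pi_l-\pi_k)/2$ gives $(\pi_k-\pi_l)^2\le4\epsilon$. Hence
$$\sum_k\pi_k^2=\frac{n^2}{q}+\sum_k\Bigl(\pi_k-\frac nq\Bigr)^2
\le\frac{n^2}q+4q\epsilon.\qedhere$$
\end{proof}

\section{Growth of the spaces of holomorphic forms}

\subsection{An inequality for wedge products}
We will use Yau's theorem \cite{yau}: \emph{on a compact K\"ahler
manifold $(M,\eta)$, every smooth positive volume form of total mass
$\vol(M)$ is the volume form of a K\"ahler metric in the class of
$\eta$.} The way it is applied below follows Popovici \cite{popovici},
whose method also gives the reverse Khovanskii--Teissier inequality of
Lehmann and Xiao \cite{lx}.

\begin{lemma}\label{wedge}
Let $(M,\eta)$ be a compact K\"ahler manifold of dimension $2n$, and
let $1\le j\le n$. Let $\psi$ and $\tau$ be holomorphic forms of
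degrees $2$ and $2n-2j$. Then
$$\Bigl\|\frac{\psi^j}{j!}\wedge\tau\Bigr\|^2\le
\binom nj\Bigl(\frac{\|\psi\|^2}{n\vol(M)}\Bigr)^j\|\tau\|^2.$$
\end{lemma}
\begin{proof}
Put $\Phi=\frac{\psi^j}{j!}\wedge\tau$. At any point, and for any
Hermitian metric, there is an orthonormal coframe in which
$\psi=\sum_{k=1}^n s_k\,dz_{2k-1}\wedge dz_{2k}$ with $s_k\ge0$. Then
$|\psi^j/j!|^2$ is the $j$-th elementary symmetric function of the
$s_k^2$. The inequalities of Cauchy--Schwarz (for forms of
complementary degrees) and Maclaurin give
\begin{equation}\label{pointwise}
|\Phi|^2\le\binom nj\Bigl(\frac{|\psi|^2}{n}\Bigr)^j|\tau|^2.
\end{equation}

Let $dV$ be the volume form of $\eta$, let
$\nu=\Phi\wedge\bar\Phi\ge0$, and let $S=\int_M\nu=\|\Phi\|^2$. For
$\epsilon>0$, choose a K\"ahler metric in the class of $\eta$ with
volume form
$$dV_\epsilon=\frac{\nu+\epsilon\,dV}{b},\qquad
b=\frac{S}{\vol(M)}+\epsilon.$$
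By (\ref{product}) the $L^2$ norms of $\psi$, $\tau$ and $\Phi$ are
unchanged. In the new metric the function $f=|\Phi|^2=\nu/dV_\epsilon$
is at most $b$. Using (\ref{pointwise}) and H\"older's inequality,
$$S=\int_M f\,dV_\epsilon\le b^{\frac{j}{j+1}}\int_M
f^{\frac1{j+1}}\,dV_\epsilon\le b^{\frac j{j+1}}
\Bigl[\binom nj\Bigl(\frac{\|\psi\|^2}n\Bigr)^j\|\tau\|^2
\Bigr]^{\frac1{j+1}}.$$
We raise this to the power $j+1$ and let $\epsilon\to0$. If $S>0$,
dividing by $S^j$ gives the statement; if $S=0$ there is nothing to
prove.
\end{proof}

\subsection{The product with the conjugate variety}
We apply the Lemma to $X\times\overline X$, where norms of forms become
Hilbert--Schmidt norms of Gram matrices on $X$. The idea of pairing an
object with its complex conjugate, and testing on the diagonal tensor,
is borrowed from the work of Hayden and Winter on quantum channels
\cite{hw}.

\begin{proposition}\label{growth}
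For $1\le j\le n$ we have
$$h^{n-j,0}\le\binom nj\Bigl(\frac nq\Bigr)^jp_g.$$
In particular $p_g\ge(q/n)^n$ and $h^{n-1,0}\le\frac{n^2}q\,p_g$.
\end{proposition}
\begin{proof}
Fix a basis $u$ of $V$, and give $X$ the metric $\theta_u$. Let
$\overline X$ be the same Riemannian manifold with the opposite complex
structure. It is K\"ahler, and its holomorphic forms are the conjugates
of those of $X$. The product $M=X\times\overline X$ has volume
$v(u)^2$. For a holomorphic form $\sigma$ on $X$, put
$$[\sigma]=p_1^*\sigma\wedge p_2^*\bar\sigma,$$
a holomorphic form on $M$. If $\sigma$ and $\sigma'$ have the same
degree, then
$\langle[\sigma],[\sigma']\rangle=|\langle\sigma,\sigma'\rangle|^2$.
Therefore, for any finite family $(\sigma_\alpha)$ of forms of the same
degree, with Gram matrix $\Gamma$,
\begin{equation}\label{gram}
\Bigl\|\sum_\alpha[\sigma_\alpha]\Bigr\|^2=\Tr\Gamma^2.
\end{equation}

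Let $d=h^{n-j,0}$, and let $\varphi_1,\dots,\varphi_d$ be an
orthonormal basis of $H^{n-j,0}$. Put $\psi=\sum_k[u_k]$ and
$\tau=\sum_l[\varphi_l]$. Then
$$\frac{\psi^j}{j!}\wedge\tau=\pm\sum_{|I|=j}\ \sum_{l=1}^d\,
[u_I\wedge\varphi_l].$$
Let $R$ be the Gram matrix of the $n$-forms $u_I\wedge\varphi_l$. Its
rank is at most $p_g$. By (\ref{product}) and (\ref{powers}),
$$\Tr R=\sum_l\|\varphi_l\|^2=d.$$
By (\ref{gram}) and Lemma \ref{wedge},
$$\Tr R^2\le\binom nj\Bigl(\frac{\Tr G(u)^2}{n\,v(u)^2}\Bigr)^jd.$$
Since $(\Tr R)^2\le{\rm rank}(R)\cdot\Tr R^2$, it follows that
$$d\le\binom nj\Bigl(\frac{\Tr G(u)^2}{n\,v(u)^2}\Bigr)^jp_g.$$
This holds for every basis $u$, and we conclude by Lemma \ref{scaling}.
The last assertions are the cases $j=n$ and $j=1$.
\end{proof}

\begin{example}[Products of curves]\label{products}
For a product of $n$ curves of genus $g$, all the inequalities of the
Proposition are equalities. Here $\chi/p_g=(1-1/g)^n$, which is roughly
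$e^{-n^2/q}$ for large $g$. So when $q$ is small compared to $n^2$,
almost all of $p_g$ does cancel in $\chi$.
\end{example}

\section{Conditions imposed by the zeros of one-forms}

In this section we prove Theorem \ref{comparison}. Thus $X$ is of
general type, and its Albanese map is an immersion, not necessarily
balanced. We take $V=H^{1,0}$. Its dimension $q$ is greater than $n$,
since otherwise $\Omega_X^1$ would be trivial.

\subsection{Zero loci and the BGG sheaf}
Let $\PP$ be the projective space of lines in $V$. For $[u]\in\PP$, let
$Z(u)\subset X$ be the zero scheme of $u$. The incidence variety
$$\Lambda=\{(x,[u])\in X\times\PP\ |\ u(x)=0\}$$
is a $\PP^{q-n-1}$-bundle over $X$, so it is smooth and irreducible of
dimension $q-1$. Every holomorphic one-form on a smooth projective
variety of general type has a zero \cite{ps}. Hence the projection
$\gamma:\Lambda\to\PP$ is surjective, and generically finite of degree
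$$\delta=c_n(\Omega^1_X)>0.$$
For $r\ge1$, let $P_r\subset\PP$ be the closed set where
$\dim Z(u)\ge r$. Its preimage is a proper closed subset of $\Lambda$,
so
\begin{equation}\label{codim}
{\rm codim}_{\PP}\,P_r\ge r+1.
\end{equation}

We need two results of Green and Lazarsfeld (\cite{gl} \S3), valid for
any holomorphic one-form $u$ on a compact K\"ahler $n$-fold.

\noindent (GL1) \emph{The spectral sequence
$E_1^{p,j}=H^j(\Omega^p_X)\Rightarrow
{\mathbf H}^{p+j}(\Omega^\bullet_X,u\wedge)$ degenerates at $E_2$.}

\noindent (GL2) \emph{If $Z(u)$ is finite for some $u$, then
$H^j(\Omega^p_X\otimes\alpha)=0$ for $p+j<n$ and general
$\alpha\in{\rm Pic}^0(X)$.}

\begin{lemma}\label{koszul}
(a) If $[u]\notin P_r$, then the complex $(H^{\bullet,0},u\wedge)$ is
exact at $H^{p,0}$ for all $p\le n-r$.

\noindent (b) If $Z(u)$ is finite, then restriction induces an
injection
$$H^{n,0}/\,u\wedge H^{n-1,0}\hookrightarrow
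H^0(\omega_X|_{Z(u)}),$$
and the space on the left has dimension $\chi$.
\end{lemma}
\begin{proof}
By (GL1), the cohomology $E_2^{p,0}$ of the complex at $H^{p,0}$
injects into ${\mathbf H}^p(\Omega_X^\bullet,u\wedge)$. The Koszul
complex $(\Omega^\bullet_X,u\wedge)$ is exact in degrees less than the
codimension of $Z(u)$, so its hypercohomology vanishes in those
degrees. This gives (a). If $Z(u)$ is finite, the Koszul complex
resolves $\omega_X|_{Z(u)}$, placed in degree $n$. This gives the
injection in (b), and the dimension follows from (a) with $r=1$.
\end{proof}

\begin{definition/notation}
Wedge product with the tautological form defines a complex
$$\L_\bullet:\quad0\to\L_n\to\dots\to\L_1\to\L_0,\qquad
\L_j=H^{n-j,0}\otimes\OO_\PP(-j).$$
We denote by $\F$ the cokernel of the last map. Up to Hodge
conjugation, this is the BGG sheaf of \cite{lp}. By Lemma \ref{koszul}
it is locally free of rank $\chi$ away from $P_1$. For $0\le k\le n$ we
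put
$$f_k=h^0(W,\F|_W),$$
where $W\subset\PP$ is a general linear subspace of dimension $k$.
\end{definition/notation}

\begin{lemma}\label{resolution}
For a general linear subspace $W\subset\PP$, the complex
$\L_\bullet|_W$ is a resolution of $\F|_W$, and $\F|_W$ is
torsion-free.
\end{lemma}
\begin{proof}
By (\ref{codim}), each $P_r\cap W$ is empty or of codimension at least
$r+1$ in $W$. Let $y$ be a point of the scheme $W$, and let
$d=\dim\OO_{W,y}$. We prove exactness at $y$ by induction on $d$.

Put $r=\max\{d,1\}$. Then $y\notin P_r$. Exactness of the fiber of a
complex of vector bundles is an open condition, so by Lemma
\ref{koszul}(a) the fiber of $\L_\bullet$ at $y$ is exact in all
degrees $j\ge r$. Hence $\L_\bullet\otimes\OO_{W,y}$ is homotopy
equivalent to a complex of free modules in degrees $0,\dots,r-1$. This
settles the case $d=0$.

If $d\ge1$, the higher homology has finite length by induction. The
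acyclicity lemma of Peskine and Szpiro \cite{pesz} says that a finite
free complex, of length at most the depth of the ring, has no higher
homology if that homology has finite length. So our complex is a
resolution. Its cokernel has projective dimension at most $d-1$, hence
positive depth. Thus no point of $W$ other than the generic one is
associated to $\F|_W$.
\end{proof}

\begin{lemma}\label{numbers}
We have $\chi=f_0\le f_1\le\dots\le f_n=p_g$, and
$$\sum_{k=0}^{n-1}(p_g-f_k)=h^{n-1,0}.$$
\end{lemma}
\begin{proof}
Let $W$ be general of dimension $k$. We have $H^s(W,\OO_W(-j))=0$
whenever $s\ge j\ge0$ and $(s,j)\ne(0,0)$. By Lemma \ref{resolution},
it follows that $\F|_W$ has no higher cohomology and that
$H^{n,0}\to H^0(\F|_W)$ is surjective. Applying this to a general flag
of subspaces, we see that the $f_k$ are non-decreasing.

For $j\ge1$ the Euler characteristic of $\OO_W(-j)$ is
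$(-1)^k\binom{j-1}{k}$. The resolution therefore gives
$$p_g-f_k=\sum_{j=1}^n(-1)^{j-1-k}\binom{j-1}{k}h^{n-j,0}.$$
Hence $f_0=\chi$ and $f_n=p_g$. On summing over $k$, the coefficient of
$h^{n-j,0}$ becomes $1$ for $j=1$ and $0$ for $j>1$.
\end{proof}

\subsection{The curve of a pencil}
The following is the key estimate. Note that the ratio $\kappa$ is the
same whether it is computed from the tangent or the cotangent bundle.

\begin{proposition}\label{splitting}
Let $\ell\subset\PP$ be a general line, and write
$\F|_\ell\cong\bigoplus_{s=1}^{\chi}\OO_\ell(a_s)$. Then
$a_s\le\kappa$ for all $s$. Moreover $0\le\kappa\le n(3n-1)/2$.
\end{proposition}
\begin{proof}
By (\ref{codim}) the line $\ell$ avoids $P_1$. By Bertini's theorems on
smoothness and irreducibility (for the latter, cf. \cite{lazarsfeld}
Theorem 3.3.1), $D=\gamma^{-1}(\ell)$ is a smooth irreducible curve,
finite over $\ell$. It is the zero scheme in $X\times\ell$ of the
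tautological section of $\Omega^1_X\boxtimes\OO_\ell(1)$. Its class is
therefore $c_n(\Omega^1_X)+c_{n-1}(\Omega^1_X)\cdot h$, where
$h=c_1(\OO_\ell(1))$. Denoting by $K$ the pull-back of $\omega_X$ to
$D$, we get
$$\deg\gamma^*\OO_\ell(1)=\delta,\qquad
\deg K=c_1(\Omega^1_X)\,c_{n-1}(\Omega^1_X)=\kappa\delta.$$
As $\omega_X$ is globally generated, $\kappa\ge0$.

Restriction of $n$-forms to $D$ gives a map $\F|_\ell\to\gamma_*K$.
Since $D\to\ell$ is finite and flat, its fiber at $[u]$ is the
injection of Lemma \ref{koszul}(b). Each summand $\OO_\ell(a_s)$ thus
yields by adjunction a non-zero map $\gamma^*\OO_\ell(a_s)\to K$. The
curve $D$ is irreducible, so $a_s\delta\le\kappa\delta$.

It remains to bound $\kappa$. Put $b_p=(-1)^{n-p}\chi(\Omega^p_X)$. By
(GL2) and Serre duality, $b_p=h^{n-p}(\Omega_X^p\otimes\alpha)$ for
general $\alpha\in{\rm Pic}^0(X)$, so $b_p\ge0$. We have
$\sum b_p=\delta$ and $b_p=b_{n-p}$, hence $\sum p\,b_p=n\delta/2$. The
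formula of Libgober and Wood \cite{lw} states that
$$\sum_p(-1)^p\binom p2\chi(\Omega^p_X)=
\frac1{12}\Bigl(\frac{n(3n-5)}2\,c_n(X)+c_1(X)c_{n-1}(X)\Bigr).$$
(For its use under sign conditions on the $\chi(\Omega_X^p)$, compare
\cite{lr}.) Multiplying by $2(-1)^n$, we find
$$\frac\delta6\Bigl(\frac{n(3n-5)}2+\kappa\Bigr)=\sum_pp(p-1)\,b_p
\le(n-1)\sum_pp\,b_p=\frac{n(n-1)}2\,\delta.$$
This is the inequality $\kappa\le n(3n-1)/2$.
\end{proof}

\begin{corollary}\label{conditions}
Let $\mu=\lfloor\kappa\rfloor$. Then
$f_k\le\binom{\mu+k}{k}\chi$ for $0\le k\le n$.
\end{corollary}
\begin{proof}
We may assume $k\ge1$. Let $W$ be general of dimension $k$, and let
$y\in W$ be a general point. Then $\F|_W$ is locally free of rank
$\chi$ near $y$, and Proposition \ref{splitting} applies to a general
line of $W$ through $y$. A section of $\F|_W$ vanishing to order at
least $\mu+1$ at $y$ is therefore zero on each such line. Hence it is a
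torsion section, and it is zero by Lemma \ref{resolution}. So
$H^0(\F|_W)$ injects into
$\F\otimes\OO_{W,y}/\mathfrak m_y^{\mu+1}$, which has dimension
$\binom{\mu+k}{k}\chi$.
\end{proof}

\subsection{Comparison of the geometric genus and the Euler
characteristic}
By Lemma \ref{numbers}, the sequence $f_k$ comes close to $p_g$ after a
number of steps comparable to $m$. By Corollary \ref{conditions}, it
cannot grow too fast. Together these bound its first term from below.

\begin{proof} (of Theorem \ref{comparison}).
The bounds on $\kappa$ are in Proposition \ref{splitting}. Put
$f_{-1}=0$, and $f_k=p_g$ for $k>n$. The inequality of Corollary
\ref{conditions} then holds for all $k\ge0$. Let $w_k=f_k-f_{k-1}$. By
Lemma \ref{numbers},
$$w_k\ge0,\qquad\sum_kw_k=p_g,\qquad
\sum_kk\,w_k=\sum_{k\ge0}(p_g-f_k)=m\,p_g.$$
Let $0<t<1$. By convexity of $x\mapsto t^x$ and Corollary
\ref{conditions},
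\begin{align*}
p_g\,t^m&\le\sum_{k\ge0}w_kt^k=(1-t)\sum_{k\ge0}f_kt^k\\
&\le(1-t)\,\chi\sum_{k\ge0}\binom{\mu+k}{k}t^k
=\frac{\chi}{(1-t)^{\mu}}.
\end{align*}
Since $\mu\le\kappa$, the Theorem follows.
\end{proof}

\section{The exponential inequality and its consequences}

\begin{proof} (of Theorem \ref{main}).
We first check that $X$ is of general type. Suppose that $a(X)$ is
invariant under an abelian subvariety $B$ of dimension $b>0$. Its image
in $A/B$ has dimension $n-b$, and $n-b<\frac nq(q-b)$ because $q>n$.
This is impossible, since $a$ is balanced. So $a(X)$ has finite
stabilizer, and is of general type by Ueno's theorem (\cite{ueno}
Theorem 10.9). As $a$ is finite, $X$ is of general type as well.

Theorem \ref{comparison} therefore applies to $X$. Put
$$m_0=\frac{n^2}q,\qquad\kappa_0=\frac{n(3n-1)}2,\qquad
t=\frac{m_0}{m_0+\kappa_0}.$$
We have $\kappa\le\kappa_0$, and by Proposition \ref{growth} also
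$m\le m_0$ and $p_g\ge(q/n)^n$. Since
$(1-t)^{\kappa_0}=(1+m_0/\kappa_0)^{-\kappa_0}\ge e^{-m_0}$, we obtain
$$\chi\ \ge\ \Bigl(\frac qn\Bigr)^nt^{m_0}(1-t)^{\kappa_0}\ \ge\
\Bigl(\frac qn\Bigr)^n\Bigl(\frac et\Bigr)^{-m_0}.$$
As $q>n\ge1$,
$$\frac1t=1+\frac{3q}2-\frac q{2n}<\frac{1+3q}{2}\le\frac{7q}4,$$
so $e/t<5q$. This proves the first inequality. The second follows by
taking $n$-th roots and using $(5q)^{-n/q}\ge1-\frac nq\log(5q)$.
\end{proof}

Combining the Theorem with \S2(1), we get a criterion for the existence
of pencils in the classical form.

\begin{corollary}\label{pencil}
Let $X$ be a smooth projective $n$-fold with globally generated
cotangent bundle and irregularity $q>n$. If
$$\chi(\omega_X)<\Bigl(\frac qn\Bigr)^n(5q)^{-n^2/q},$$
then $X$ has a higher irrational pencil $X\to Y$ such that a smooth
model of $Y$ has irregularity greater than $\frac qn\dim Y$.
\end{corollary}

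\begin{corollary}\label{simple}
For $q>n$, let $\chi_{\min}(n,q)$ be the least value of
$\chi(\omega_X)$ among smooth $n$-dimensional subvarieties of simple
abelian varieties of dimension $q$.

\noindent (a) If $q\ge2n\log(5q)$, then
$$\Bigl(\frac q{2n}\Bigr)^n\le\chi_{\min}(n,q)\le
\Bigl(\frac{eq}{n}\Bigr)^n.$$

\noindent (b) For every $\epsilon>0$ and all sufficiently large $n$, we
have $\chi_{\min}(n,q)\ge2^n$ whenever
$q\ge(1+\epsilon)\,n\log n/\log\log n$.
\end{corollary}
\begin{proof}
Part (a) follows from Theorem \ref{main} and \S2(3). For (b), put
$g=q/n$. The Theorem gives $\chi^{1/n}\ge g\,(5gn)^{-1/g}$, and this is
at least $2$ as soon as
$$g\log(g/2)-\log(5g)\ge\log n.$$
The left hand side is increasing for large $g$. At
$g=(1+\epsilon)\log n/\log\log n$ it equals
$(1+\epsilon+o(1))\log n$.
\end{proof}

\begin{remark}
Both gaps between Theorem \ref{main} and Conjecture \ref{conjecture}
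arise in \S5. The logarithm comes from the bound on the splitting type
in Proposition \ref{splitting}. The immersion hypothesis ensures that
$\Lambda$, and hence the curve $D$, is irreducible. For a resolution of
a singular subvariety, $D$ can have several components, and we do not
know how to control the degree of $K$ on each of them.
\end{remark}

\begin{thebibliography}{PeSz}

\bibitem[Ca]{catanese} F. Catanese, \emph{Moduli and classification of
irregular Kaehler manifolds (and algebraic varieties) with Albanese
general type fibrations}, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem[GA]{ga} V. Gonz\'alez-Alonso, \emph{Grassmannian BGG complexes
and Hodge numbers of irregular varieties}, arXiv:1309.3416.

\bibitem[GL]{gl} M. Green and R. Lazarsfeld, \emph{Deformation theory,
generic vanishing theorems, and some conjectures of Enriques, Catanese
and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

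\bibitem[Gu]{gurvits} L. Gurvits, \emph{Classical complexity and
quantum entanglement}, J. Comput. System Sci. \textbf{69} (2004),
448--484.

\bibitem[HP]{hp} C. Hacon and R. Pardini, \emph{Birational
characterization of products of curves of genus 2}, Math. Res. Lett.
\textbf{12} (2005), 129--140.

\bibitem[HW]{hw} P. Hayden and A. Winter, \emph{Counterexamples to the
maximal $p$-norm multiplicativity conjecture for all $p>1$}, Comm.
Math. Phys. \textbf{284} (2008), 263--280.

\bibitem[KN]{kn} G. Kempf and L. Ness, \emph{The length of vectors in
representation spaces}, Lecture Notes in Math. \textbf{732}, Springer,
1979, 233--243.

\bibitem[La]{lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic
geometry I}, Springer, 2004.

\bibitem[LP]{lp} R. Lazarsfeld and M. Popa, \emph{Derivative complex,
BGG correspondence, and numerical inequalities for compact K\"ahler
manifolds}, Invent. Math. \textbf{182} (2010), 605--633.

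\bibitem[LX]{lx} B. Lehmann and J. Xiao, \emph{Correspondences between
convex geometry and complex geometry}, \'Epijournal G\'eom.
Alg\'ebrique \textbf{1} (2017).

\bibitem[LR]{lr} P. Li and Y. Ren, \emph{The $\chi_y$-genus, Chern
number inequalities and signature}, arXiv:2603.27964.

\bibitem[LW]{lw} A. Libgober and J. Wood, \emph{Uniqueness of the
complex structure on K\"ahler manifolds of certain homotopy types}, J.
Differential Geom. \textbf{32} (1990), 139--154.

\bibitem[Lo]{lombardi} L. Lombardi, \emph{Inequalities for the Hodge
numbers of irregular compact K\"ahler manifolds}, arXiv:1103.1704.

\bibitem[PP]{pp} G. Pareschi and M. Popa, \emph{Strong generic
vanishing and a higher-dimensional Castelnuovo--de Franchis
inequality}, Duke Math. J. \textbf{150} (2009), 269--285.

\bibitem[PeSz]{pesz} C. Peskine and L. Szpiro, \emph{Dimension
projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42}
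(1973), 47--119.

\bibitem[PS]{ps} M. Popa and C. Schnell, \emph{Kodaira dimension and
zeros of holomorphic one-forms}, Ann. of Math. \textbf{179} (2014),
1109--1120.

\bibitem[Po]{popovici} D. Popovici, \emph{Sufficient bigness criterion
for differences of two nef classes}, Math. Ann. \textbf{364} (2016),
649--655.

\bibitem[Ra]{ran} Z. Ran, \emph{On subvarieties of abelian varieties},
Invent. Math. \textbf{62} (1981), 459--479.

\bibitem[Ue]{ueno} K. Ueno, \emph{Classification theory of algebraic
varieties and compact complex spaces}, Lecture Notes in Math.
\textbf{439}, Springer, 1975.

\bibitem[Ya]{yau} S.-T. Yau, \emph{On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm.
Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
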